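\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of moderate deviations for Hotelling's $T^2$]
{A short proof of the sharp Cram\'er-type moderate deviation theorem
for Hotelling's $T^2$ statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n^2$ be the self-normalized quadratic form of independent centered
random vectors $\xi_1,\dots,\xi_n$ in $\R^d$ with total covariance $I_d$.
Liu, Shao, Shi and Xu recently proved that, for $2<p\le3$,
\[
 \left|\frac{\PP(R_n^2\ge x^2)}{\PP(\chi_d^2\ge x^2)}-1\right|
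 \le C_d(1+x)^p\sum_{i=1}^n\E|\xi_i|^p
\]
whenever the right-hand side is small enough, and they deduced the
corresponding bounds for the one- and two-sample Hotelling statistics.
We give a short, self-contained proof of these results. Stein's method is
applied to the original observations, without conditioning on their size,
and one induction on $n$ covers the whole range of $x$. No scalar
self-normalized theorem is used. The bound for $R_n^2$ is obtained in a
stronger form that requires only second moments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tests for a multivariate mean based on Hotelling's $T^2$-statistic usually
take their critical values from the chi-squared law. If many such tests are
carried out together, each is run at a very small level, and the
approximation must then be accurate relative to the tail probability
itself. Cram\'er-type moderate deviation theorems provide this accuracy.

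In one dimension, \citet{Shao1999} showed that three moments suffice for
Student's statistic in the range $x=o(n^{1/6})$, and \citet{JSW2003} bounded
the relative error for independent summands with different laws. In higher
dimensions, logarithmic asymptotics are due to \citet{DemboShao2006}.
\citet{LiuShao2013} reached the range $o(n^{1/6})$ with slightly more than
three moments and conjectured that three are enough. The conjecture was
settled by \citet{JLWZ2026}, for one sample, and by \citet{LSSX2026}.

The result of the last paper is a finite-sample bound. Let
$\xi_1,\dots,\xi_n$ be independent centered vectors in $\R^d$ whose
covariance matrices add up to $I_d$, and let $R_n^2$ be their
self-normalized quadratic form, defined in \eqref{eq:Rn} below. For $d\ge2$
and $2<p\le3$, their Theorem~2.1 states that
\begin{equation}\label{eq:LSSX}
 \left|\frac{\PP(R_n^2\ge x^2)}{\PP(\chi_d^2\ge x^2)}-1\right|
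 \le C_d(1+x)^p\sum_{i=1}^n\E|\xi_i|^p
 \quad\text{if}\quad (1+x)^p\sum_{i=1}^n\E|\xi_i|^p\le c_d,
\end{equation}
with positive constants depending only on $d$. They transfer the bound to
both Hotelling statistics and show that its order cannot be improved. Their
proof is, as far as we know, the only one available. It conditions on all
observations being small, extends a vector field through a smooth matrix
cutoff, and runs separate recursions for $x\le4$ and $x>4$. To start the
second recursion and to remove the conditioning, it needs a rough tail
bound. That bound is derived from the theorem of \citet{JSW2003} by
averaging over directions and counting the large observations.

We prove \eqref{eq:LSSX} without these steps. Three changes make this
possible.
\begin{enumerate}
\item The observations are kept as they are. One observation, however large,
raises $R_n^2$ by at most one, so its contribution to the Stein identity is
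controlled by the remaining sample. Only a lower bound on the empirical
second-moment matrix is required. There is then no conditional law, no
truncation bias and no conditioning to remove.
\item We induct on $n$. The induction hypothesis supplies the rough tail
bound as well as the bound on short intervals, so no scalar theorem and no
geometry of the sphere are needed.
\item We solve the Stein equation for the indicator itself and follow three
scalar quantities as an observation is reinserted. This gives one
deterministic inequality, Lemma~\ref{lem:one}, valid at every positive
threshold. Smoothing is reduced to an average over the threshold at the end.
\end{enumerate}
Apart from elementary facts about the chi law, the only outside result we
use is Bernstein's inequality for bounded real random variables.

The leave-one-out Stein framework is that of \citet{LSSX2026}. We take from
them the radial Stein equation and its expansion over the observations, the
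linear path that reinserts an observation, the envelope $N$ (essentially
their $A_{1,x}$), the renormalization of the deleted sample, and the sign
change used for two samples. The chi-squared Stein equation is older; see
\citet{GPR2017}. Closing a Stein estimate by smoothing and induction on $n$
goes back to \citet{Bolthausen1984}. For Stein's method in moderate
deviations, see \citet{CFS2013} and \citet{LiuZhang2023}. The bound by one
in item~(1) is a familiar device for self-normalized sums, and both 2026
papers use it to undo a truncation.

Section~\ref{sec:main} states the theorems. They are proved in
Section~\ref{sec:proof} with the help of three lemmas, whose proofs occupy
Section~\ref{sec:aux}.

\section{Main results}\label{sec:main}

Given $\xi_1,\dots,\xi_n\in\R^d$, put $S_n=\sum_i\xi_i$,
$V_n=\sum_i\xi_i\xi_i^\top$ and
\begin{equation}\label{eq:Rn}
 R_n^2=\sup_{\theta\in\R^d}\{2\theta^\top S_n-\theta^\top V_n\theta\},
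 \qquad R_n\ge0.
\end{equation}
This quantity equals $S_n^\top V_n^{-1}S_n$ when $V_n\succ0$, and it does not
change if one invertible linear map is applied to all the $\xi_i$. Write
$Q_d(u)=\PP(\chi_d^2\ge u)$. We measure the error by the truncated moment
sum of \citet{JSW2003},
\[
 \Delta(x)=\sum_{i=1}^n
 \E\min\{(1+x)^2|\xi_i|^2,\ (1+x)^3|\xi_i|^3\}.
\]

\begin{theorem}\label{thm:main}
For each $d\ge1$ there is a constant $K$, depending only on $d$, with the
following property. If $\xi_1,\dots,\xi_n$ are independent random vectors in
$\R^d$ with $\E\xi_i=0$ and $\sum_i\E\xi_i\xi_i^\top=I_d$, then
\begin{equation}\label{eq:main}
 \left|\frac{\PP(R_n^2\ge x^2)}{Q_d(x^2)}-1\right|\le K\Delta(x)
 \qquad\text{for all $x\ge0$ with }K\Delta(x)\le1.
\end{equation}
\end{theorem}

Since $\min\{u^2,u^3\}\le u^p$ for $u\ge0$ and $2<p\le3$, the theorem gives
\eqref{eq:LSSX} with $C_d=K$ and $c_d=1/K$, uniformly in $p$.

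We turn to Hotelling's statistics. Bars denote sample means, and hats denote
centered sample covariance matrices with the sample size as divisor. For a
sample $X_1,\dots,X_n$ and a hypothesized mean $\mu$, and for two samples
$X_1,\dots,X_{n_1}$ and $Y_1,\dots,Y_{n_2}$, the statistics are
\[
 T_{H,n}^2=n(\bar X-\mu)^\top\widehat\Sigma_X^{-1}(\bar X-\mu),\qquad
 T_{n_1,n_2}^2=(\bar X-\bar Y)^\top
 \Bigl(\frac{\widehat\Sigma_X}{n_1}+\frac{\widehat\Sigma_Y}{n_2}\Bigr)^{-1}
 (\bar X-\bar Y).
\]
Each is taken to be zero if its matrix cannot be inverted. The next result
is Theorem~2.2 of \citet{LSSX2026}.

\begin{theorem}\label{thm:hotelling}
Let $d\ge1$ and $2<p\le3$, and consider either of two settings.

\textup{(i)} The $X_i$ are independent with mean $\mu$, and
$\Sigma_n=n^{-1}\sum_i\operatorname{Cov}(X_i)\succ0$. Put
\[
 T^2=T_{H,n}^2,\qquad
 \rho=n^{-p/2}\sum_{i=1}^n\E|\Sigma_n^{-1/2}(X_i-\mu)|^p.
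\]

\textup{(ii)} The $X_i$ and the $Y_j$ form two independent i.i.d.\ samples
with the same mean $\mu$ and covariance matrices
$\Sigma_X,\Sigma_Y\succ0$. Put
\[
 T^2=T_{n_1,n_2}^2,\qquad
 \rho=\frac{\E|\Sigma_X^{-1/2}(X_1-\mu)|^p}{n_1^{(p-2)/2}}
     +\frac{\E|\Sigma_Y^{-1/2}(Y_1-\mu)|^p}{n_2^{(p-2)/2}}.
\]
There are $c_d,C_d>0$, depending only on $d$, such that in both settings
\[
 \left|\frac{\PP(T^2\ge x^2)}{Q_d(x^2)}-1\right|\le C_d(1+x)^p\rho
 \qquad\text{for all $x\ge0$ with }(1+x)^p\rho\le c_d.
\]
\end{theorem}

The Berry--Esseen bounds and i.i.d.\ rates in Corollaries~2.3 and~2.4 of
\citet{LSSX2026} are short consequences of these two theorems. We do not
revisit them, nor the sharpness examples of that paper.

\section{Proof of the main results}\label{sec:proof}

Throughout, $C$ and $c$ are positive constants that may change from line to
line. They depend only on $d$, and in particular not on $K$. We write
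$A\asymp B$ for $cB\le A\le CB$, and $\bar r=1+r$ for a real number $r\ge0$.
Let $G(r)=Q_d(r^2)$. Since $-G'(r)$ is a constant multiple of
$r^{d-1}e^{-r^2/2}$,
\begin{equation}\label{eq:chi}
 G(r)\asymp\bar r^{\,d-2}e^{-r^2/2},\qquad
 1-G(r)\le C(r/\bar r)^d,\qquad |G'(r)|\le C\bar r\,G(r).
\end{equation}
Hence, if $r,r'\ge0$ lie within $5/\bar x$ of $x$, then
\begin{equation}\label{eq:chi-local}
 G(r)\asymp G(x),\qquad |G(r)-G(r')|\le C\bar x\,|r-r'|\,G(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_{-i},V_{-i},R_{-i}$ be formed from the sample without $\xi_i$, and let
$B_i=\{\lambda_{\min}(V_{-i})<1/2\}$. The first lemma says that each
observation has small variance and that $B_i$ is negligible.

\begin{lemma}\label{lem:matrix}
There is $\delta_0>0$, depending only on $d$, such that
$\Delta(x)\le\delta_0$ implies
\[
 \E|\xi_i|^2\le\frac1{2\bar x^2},\qquad
 \PP(B_i)\le C\Delta(x)G(x),\qquad 1\le i\le n.
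\]
\end{lemma}

\emph{The Stein identity.}
Fix a threshold $t>0$ and define
\[
 f(w)=\begin{cases}
 -G(t)\displaystyle\int_0^1u^{d-1}e^{w(1-u^2)/2}\,du,&0\le w<t^2,\\[8pt]
 -\{1-G(t)\}\displaystyle\int_1^\infty u^{d-1}e^{w(1-u^2)/2}\,du,&w\ge t^2.
 \end{cases}
\]
Derivatives at $w=t^2$ are taken from the right. Define also the envelope
\[
 N(w)=G(t)\,e^{w/2}(d+w)^{(1-d)/2}\quad(0\le w\le t^2),\qquad
 N(w)=N(t^2)\quad(w>t^2).
\]
Differentiation and \eqref{eq:chi} show that
\begin{equation}\label{eq:N}
 0\le N'\le N/2,\qquad N(w)\le N(t^2)\asymp1/\bar t.
\end{equation}

\begin{lemma}\label{lem:solution}
The function $f$ is locally Lipschitz on $[0,\infty)$ and satisfies
\begin{equation}\label{eq:stein}
 2wf'(w)+(d-w)f(w)=\one\{w\ge t^2\}-G(t).
\end{equation}
For $k=0,1,2$ and $r=\sqrt w$,
\begin{equation}\label{eq:fbounds}
 |f^{(k)}(w)|\le\frac{CN(w)}{1+r}\times
 \begin{cases}1,&r<t,\\ t/r^{2k+1},&r\ge t.\end{cases}
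\end{equation}
\end{lemma}

For $s,z\in\R^d$ and $v\succ0$, put
\begin{equation}\label{eq:wah}
 w=s^\top v^{-1}s,\qquad a=z^\top v^{-1}s,\qquad h=z^\top v^{-1}z,
\end{equation}
\[
 \psi(s,v;z)=af(w),\qquad J(s,v;z)=hf(w)+2a^2f'(w).
\]
By the Cauchy--Schwarz inequality $a^2\le hw$, so \eqref{eq:fbounds} gives
\begin{equation}\label{eq:Jpsi}
 |\psi|\le C\sqrt h\,N(w),\qquad |J|\le C\bar t\,h\,N(w).
\end{equation}
Suppose $V_n\succ0$, and let $a_i,h_i$ be the values of $a,h$ at
$(S_n,V_n;\xi_i)$. Then
\[
 \sum_ia_i=\sum_ia_i^2=R_n^2,\qquad \sum_ih_i=d,\qquad 0\le h_i\le1.
\]
Thus \eqref{eq:stein} becomes
\begin{equation}\label{eq:identity}
 \one\{R_n\ge t\}-G(t)=\sum_{i=1}^n(J-\psi)(S_n,V_n;\xi_i),
\end{equation}
and by \eqref{eq:N} and \eqref{eq:Jpsi} each summand is at most $C$ in
absolute value.

To discard nearly singular matrices, let
$\kappa(v)=\min\{1,(4\lambda_{\min}(v)-1)_+\}$. A product with a vanishing
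factor $\kappa$ is read as zero. Multiply \eqref{eq:identity} by
$\kappa(V_n)$ and take expectations. We have
\[
 0\le1-\kappa(V_n)\le\one_{B_1},\qquad
 0\le\kappa(V_n)-\kappa(V_{-i})\le4|\xi_i|^2\one_{B_i}.
\]
As $\xi_i$ is independent of $B_i$ and $\sum_i\E|\xi_i|^2=d$, we may replace
$\kappa(V_n)$ by $1$ on the left, and by $\kappa(V_{-i})$ in the $i$th
summand, at a total cost of at most $C\max_i\PP(B_i)$. Next,
$\kappa(V_{-i})\psi(S_{-i},V_{-i};\xi_i)$ has mean zero, because it is linear
in $\xi_i$ with a bounded coefficient that is independent of $\xi_i$. Adding
this term to the $i$th summand, we get
\begin{equation}\label{eq:basic}
 |\PP(R_n\ge t)-G(t)|\le C\max_i\PP(B_i)
 +\sum_{i=1}^n\E\bigl[\kappa(V_{-i})\,|U(S_{-i},V_{-i};\xi_i)|\bigr],
\end{equation}
where
\[
 U(s,v;z)=(J-\psi)(s+z,v+zz^\top;z)+\psi(s,v;z).
\]
The following deterministic lemma bounds $U$ for an increment $z$ of any
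size.

\begin{lemma}\label{lem:one}
Let $v\succeq I_d/4$, $r=(s^\top v^{-1}s)^{1/2}$ and $\eps=2|z|$. If
$\bar t\eps>1$, then $|U(s,v;z)|\le C\bar t\eps^2N(r^2)$. If
$\bar t\eps\le1$, then
\[
 |U(s,v;z)|\le C\bar t^{\,2}\eps^3N(r^2)
 +C\eps^3\frac{t}{r^2}\one\{r>t\}+C\eps^2\one\{|r-t|\le2\eps\}.
\]
\end{lemma}

\emph{The induction.}
Let $K\ge\max\{4,1/\delta_0\}$ be a constant to be fixed at the end. We prove
\eqref{eq:main} by induction on $n$, for all arrays and all $x$ at once.
For $n=1$ no $x$ satisfies $K\Delta(x)\le1$, by Lemma~\ref{lem:matrix} and
$\E|\xi_1|^2=d$. Let $n\ge2$, assume \eqref{eq:main} for $n-1$ vectors, and
fix $x\ge0$ such that $\delta=\Delta(x)$ satisfies $K\delta\le1$. Note that
$\delta>0$.

We claim that, for every $i$ and $0\le r\le x+5/\bar x$,
\begin{equation}\label{eq:deleted}
 \PP(R_{-i}\ge r)\le CG(r),\qquad
 |\PP(R_{-i}\ge r)-G(r)|\le CK\delta\,G(r).
\end{equation}
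Let $M=(I_d-\E\xi_i\xi_i^\top)^{-1/2}$. Its operator norm is at most
$1+\bar x^{-2}$, by Lemma~\ref{lem:matrix}. The $n-1$ vectors $M\xi_j$,
$j\ne i$, satisfy the hypotheses of the theorem, their statistic is
$R_{-i}$, and their moment sum $\Delta_{-i}$ obeys
\[
 \Delta_{-i}(r)\le\delta\max\{1,(1+\bar x^{-2})\,\bar r/\bar x\}^3.
\]
If $r\le x-1/\bar x$, then $\bar r/\bar x\le1-\bar x^{-2}$. Hence
$\Delta_{-i}(r)\le\delta$, and the induction hypothesis gives
$\PP(R_{-i}\ge r)\le2G(r)$. This inequality is trivial at $r=0$, so it always
holds at $r=(x-1/\bar x)_+$. Monotonicity and \eqref{eq:chi-local} now give
the first bound in \eqref{eq:deleted} on the whole stated range. On that
range $\Delta_{-i}(r)\le12^3\delta$. The second bound therefore follows from
the induction hypothesis if $12^3K\delta\le1$, and from the first bound
otherwise.

Set
\[
 \eta=\sqrt K\,\delta/\bar x,\qquad\text{so that}\qquad
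 2\eta\le1/\bar x,\qquad K\delta/\eta=\sqrt K\,\bar x.
\]
Consider thresholds $t\ge\eta$ with $|t-x|\le2\eta$. For these,
$\bar x/2\le\bar t\le2\bar x$ and $G(t)\asymp G(x)$. Insert
Lemmas~\ref{lem:matrix} and~\ref{lem:one} into \eqref{eq:basic}. By the
independence of $\xi_i$ and $R_{-i}$ and the definition of $\delta$,
\begin{equation}\label{eq:three}
\begin{aligned}
 |\PP(R_n\ge t)-G(t)|\le{}&C\delta G(x)
 +C\delta\max_i\Bigl\{\bar x^{-1}\E N(R_{-i}^2)
   +\E\bigl[tR_{-i}^{-2};\,R_{-i}>t\bigr]\Bigr\}\\
 &+C\sum_{i=1}^n\E\bigl[|\xi_i|^2;\ \bar x|\xi_i|\le1,\
   |R_{-i}-t|\le4|\xi_i|\bigr].
\end{aligned}
\end{equation}
We estimate the three expectations in turn, using \eqref{eq:deleted}.

First, \eqref{eq:chi} gives $N(w)G(\sqrt w)\le CG(t)(1+w)^{-1/2}$ for
$w\le t^2$. Hence, by \eqref{eq:N},
\begin{equation}\label{eq:first}
 \E N(R_{-i}^2)=N(0)+\int_0^{t^2}N'(w)\,\PP(R_{-i}^2>w)\,dw\le C\bar xG(x).
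\end{equation}

Second, we have
\begin{equation}\label{eq:second}
 \E\bigl[tR_{-i}^{-2};\,R_{-i}>t\bigr]\le C\sqrt K\,G(x).
\end{equation}
Indeed, if $t\ge1$, the left side is at most $\PP(R_{-i}\ge t)\le CG(x)$. If
$t<1$, then $x<2$ and $G(x)\ge c$. The bound
$\PP(R_{-i}<u)\le C(u+K\delta)$ follows from \eqref{eq:deleted} for $u\le1$
and is trivial for $u>1$. So the left side of \eqref{eq:second} is at most
\[
 \int_t^\infty2tu^{-3}\,\PP(R_{-i}<u)\,du\le C(1+K\delta/\eta)\le C\sqrt K.
\]

Third, we average the last sum in \eqref{eq:three} over the threshold. Let
$I$ be an interval of length $\eta$ contained in
$[\eta,\infty)\cap[x-2\eta,x+2\eta]$. Then
\[
 \frac1\eta\int_I\one\{|R_{-i}-t|\le4|\xi_i|\}\,dt
 \le8\min\{1,|\xi_i|/\eta\}\,\one\{|R_{-i}-x|<4|\xi_i|+2\eta\}.
\]
For $0<\ell\le5/\bar x$, \eqref{eq:deleted} and \eqref{eq:chi-local} yield
$\PP(|R_{-i}-x|<\ell)\le C(\bar x\ell+K\delta)G(x)$. We apply this
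conditionally on $\xi_i$ with $\ell=4|\xi_i|+2\eta$, and use
$\min\{1,|\xi_i|/\eta\}(|\xi_i|+\eta)\le2|\xi_i|$. The average of the sum over
$I$ is then at most
\begin{equation}\label{eq:third}
 C\Bigl(\bar x+\frac{K\delta}{\eta}\Bigr)G(x)
 \sum_{i=1}^n\E\bigl[|\xi_i|^3;\ \bar x|\xi_i|\le1\bigr]
 \le C\sqrt K\,\delta\,G(x).
\end{equation}

Combining \eqref{eq:three}--\eqref{eq:third}, we obtain
\[
 \frac1\eta\int_I|\PP(R_n\ge t)-G(t)|\,dt\le C\sqrt K\,\delta\,G(x).
\]
Also $|G(t)-G(x)|\le C\sqrt K\delta G(x)$ for all $t\ge0$ with
$|t-x|\le2\eta$, by \eqref{eq:chi-local}. Since $\PP(R_n\ge t)$ is
nonincreasing in $t$, the choice $I=[x+\eta,x+2\eta]$ bounds $\PP(R_n\ge x)$
from below. If $x\ge2\eta$, the choice $I=[x-\eta,x]$ bounds it from above.
If $x<2\eta$, we use $\PP(R_n\ge x)\le G(0)$ instead. In all cases
\[
 |\PP(R_n\ge x)-G(x)|\le C_1\sqrt K\,\delta\,G(x),
\]
where $C_1$ depends only on $d$. Taking $K=\max\{4,1/\delta_0,C_1^2\}$ closes
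the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hotelling}]
We treat the two settings together. In (i), let
$\xi_i=(n\Sigma_n)^{-1/2}(X_i-\mu)$ and $m=n$. In (ii), let $n=n_1+n_2$,
$m=\min\{n_1,n_2\}$, $\Sigma=\Sigma_X/n_1+\Sigma_Y/n_2$, and
\[
 \xi_i=\Sigma^{-1/2}(X_i-\mu)/n_1\quad(i\le n_1),\qquad
 \xi_{n_1+j}=-\Sigma^{-1/2}(Y_j-\mu)/n_2\quad(j\le n_2).
\]
These vectors satisfy the hypotheses of Theorem~\ref{thm:main}, and
$\sum_i\E|\xi_i|^p\le\rho$. In (ii) the last inequality holds because
$\Sigma\succeq\Sigma_X/n_1$ and $\Sigma\succeq\Sigma_Y/n_2$. Let $S^{(g)}$ be
the sum of the $\xi_i$ over sample $g$, and $n_g$ the size of that sample;
in (i) there is only one sample. Then
\[
 T^2=S_n^\top D^{-1}S_n\quad\text{when }D\succ0,\qquad\text{where}\quad
 D=V_n-\sum_gS^{(g)}S^{(g)\top}/n_g.
\]
Let $\widetilde R_n$ be the statistic \eqref{eq:Rn} with the signs of the
second sample reversed; in (i), $\widetilde R_n=R_n$.
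Theorem~\ref{thm:main} applies to $\widetilde R_n$ as well.

Put $L=\bar x^p\rho\le c_d$ and $y=\bar xL^{-1/4}$, with $c_d<1$ small enough
for the steps below. We have $\Delta(x)\le L$ and
$\Delta(y)\le(2y)^p\rho\le8L^{1/4}$. By Lemma~\ref{lem:matrix},
Theorem~\ref{thm:main} and \eqref{eq:chi}, the event
$\Omega=\{V_n\succ0,\ R_n<y,\ \widetilde R_n<y\}$ satisfies
\[
 \PP(\Omega^c)\le CLG(x)+4G(y)\le CLG(x)+Ce^{-\bar x^2/(4\sqrt L)}\le CLG(x).
\]
Jensen's inequality gives $\rho\ge m^{-(p-2)/2}$. Hence
$1/m\le\rho^2\le L^2/\bar x^4$, and $\gamma=y^2/m$ is at most
$L/\bar x^2<1$. On $\Omega$, the parallelogram law gives
\[
 \sum_gS^{(g)\top}V_n^{-1}S^{(g)}=(R_n^2+\widetilde R_n^2)/2\le y^2.
\]
Thus $(1-\gamma)V_n\preceq D\preceq V_n$ and $(1-\gamma)T^2\le R_n^2\le T^2$
on $\Omega$. Consequently,
\[
 \PP(R_n\ge x)-\PP(\Omega^c)\le\PP(T^2\ge x^2)
 \le\PP\bigl(R_n\ge x\sqrt{1-\gamma}\bigr)+\PP(\Omega^c).
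\]
Since $0\le x-x\sqrt{1-\gamma}\le L/\bar x$, Theorem~\ref{thm:main} and
\eqref{eq:chi-local} show that both outer expressions are within $CLG(x)$ of
$G(x)$.
\end{proof}

\section{Auxiliary proofs}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Write $\delta=\Delta(x)$, assume $\delta\le1/144$, and put
$b=\sqrt\delta/\bar x$. On $\{|\xi_j|>b\}$ we have
$\min\{1,\bar x|\xi_j|\}\ge\sqrt\delta$. Hence
\[
 \sum_j\E\bigl[|\xi_j|^2;\,|\xi_j|>b\bigr]\le\frac{\sqrt\delta}{\bar x^2},
 \qquad
 \E|\xi_i|^2\le b^2+\frac{\sqrt\delta}{\bar x^2}
 \le\frac{2\sqrt\delta}{\bar x^2}.
\]
This proves the first assertion. It also shows that
$V'=\sum_{j\ne i}\xi_j\xi_j^\top\one\{|\xi_j|\le b\}$ satisfies
$\E V'\succeq(1-3\sqrt\delta)I_d\succeq\frac34I_d$. Since
$V'\preceq V_{-i}$, on $B_i$ some entry of $V'$ differs from its mean by more
than $1/(4d)$.

Bernstein's inequality states that independent real variables with
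$|Z_j|\le\beta$ satisfy
\[
 \PP\Bigl(\Bigl|\sum_j(Z_j-\E Z_j)\Bigr|\ge u\Bigr)
 \le2\exp\Bigl\{-\frac{u^2}{2\sum_j\E Z_j^2+2\beta u/3}\Bigr\},\qquad u>0.
\]
It applies to each entry of $V'$ with $\beta=b^2$ and
$\sum_j\E Z_j^2\le db^2$. Therefore
$\PP(B_i)\le2d^2e^{-c\bar x^2/\delta}$. For small $\delta$ this is at most
$C\delta e^{-\bar x^2}$, which is at most $C\delta G(x)$ by \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solution}]
Let $F_0(w)$ and $F_1(w)$ be the integrals over $(0,1)$ and $(1,\infty)$ in
the definition of $f$. The operator $2w\partial_w+d-w$ maps their common
integrand to $\partial_u\{u^de^{w(1-u^2)/2}\}$. It therefore maps $F_0$ to
$1$ and $F_1$ to $-1$, which proves \eqref{eq:stein}. Rescaling $u$ by
$r=\sqrt w>0$ gives
\[
 F_0(w)=\omega\,r^{-d}e^{w/2}\{1-G(r)\},\qquad
 F_1(w)=\omega\,r^{-d}e^{w/2}G(r),\qquad \omega=2^{d/2-1}\Gamma(d/2).
\]
So the two smooth branches of $f$ agree at $t^2$, and $f$ is locally
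Lipschitz.

Differentiating under the integral and using \eqref{eq:chi}, we find
$0\le F_0^{(k)}(w)\le F_0(w)\le Ce^{w/2}\bar r^{\,-d}$. This gives
\eqref{eq:fbounds} for $r<t$. Next, the inequality $y^ke^{-y}\le Ce^{-y/2}$,
used with $y=w(u^2-1)/2$, gives
$w^k|F_1^{(k)}(w)|\le CF_1(w/2)\le Cr^{-d}\bar r^{\,d-2}$. For $r\ge t$ we
have $t/\bar t\le r/\bar r$, and hence
\[
 w^k|f^{(k)}(w)|\le\frac C{\bar r^{\,2}}
 \Bigl(\frac{t/\bar t}{r/\bar r}\Bigr)^d
 \le\frac{C}{\bar t\,\bar r}\cdot\frac tr.
\]
Since $N(w)\asymp1/\bar t$ in this range, \eqref{eq:fbounds} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
For $0\le\tau\le1$, let $s_\tau=s+\tau z$ and $v_\tau=v+\tau zz^\top$.
Evaluate $\psi$, $J$ and the quantities \eqref{eq:wah} at
$(s_\tau,v_\tau;z)$, and write $r_\tau=\sqrt{w_\tau}$. Thus $r_0=r$ and
$U=J_1-\psi_1+\psi_0$. Since $v_\tau\succeq I_d/4$, we have
$h_\tau\le\eps^2$ and $|a_\tau|\le\eps r_\tau$. The derivative of
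$v_\tau^{-1}s_\tau$ in $\tau$ is $(1-a_\tau)v_\tau^{-1}z$. With dots for
derivatives in $\tau$, it follows that
\begin{equation}\label{eq:ode}
 \dot w=2a-a^2,\qquad \dot a=h(1-a),\qquad \dot h=-h^2.
\end{equation}
In particular $w_\tau\le r^2+1$, so \eqref{eq:N} gives
\begin{equation}\label{eq:Npath}
 N(w_\tau)\le\sqrt e\,N(r^2),\qquad0\le\tau\le1.
\end{equation}

If $\bar t\eps>1$, then \eqref{eq:Jpsi} and \eqref{eq:Npath} give
$|U|\le C(\bar t\eps^2+\eps)N(r^2)\le C\bar t\eps^2N(r^2)$, as claimed.

Now let $\bar t\eps\le1$. The function $w_\tau$ is rational in $\tau$, so it
is constant or equals $t^2$ only finitely often. Hence $\psi_\tau$ is
Lipschitz, and \eqref{eq:ode} gives $\dot\psi=J-a(hf+a^2f')$ almost
everywhere, with $f$ and its derivatives evaluated at $w_\tau$. Therefore
\begin{equation}\label{eq:U}
 U=\int_0^1(J_1-J_\tau)\,d\tau+\int_0^1a(hf+a^2f')\,d\tau.
\end{equation}
By \eqref{eq:fbounds} and \eqref{eq:Npath}, the second integrand is at most
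$\eps^3(r_\tau|f|+r_\tau^3|f'|)\le C\bar t^{\,2}\eps^3N(r^2)$ in absolute
value. If $|r-t|\le2\eps$, we bound the first integrand by $C\eps^2$, using
\eqref{eq:Jpsi} and \eqref{eq:N}, and the lemma follows.

It remains to bound the first integral when $|r-t|>2\eps$. For all
$\sigma,\tau\in[0,1]$ we have
$v_\sigma\preceq(1+\eps^2)v\preceq(1+\eps^2)v_\tau$, and hence
\begin{equation}\label{eq:radius}
 r_\tau\le(1+\eps^2)^{1/2}(r_\sigma+\eps).
\end{equation}
If $r_\sigma\le t$, then $r_\sigma+\eps\le\bar t$, and \eqref{eq:radius} gives
$r_\tau\le r_\sigma+2\eps$ for every $\tau$. Consequently the whole path
$r_\tau$ stays strictly on the same side of $t$ as $r$. So $J_\tau$ is
smooth, and \eqref{eq:ode} gives
\[
 \dot J=-h^2f+ah(6-5a)f'+2a^3(2-a)f''.
\]
As $\eps\le1$, this yields
\[
 |\dot J|\le C\eps^3\bigl\{|f|+(1+\eps r_\tau)
 (r_\tau|f'|+r_\tau^3|f''|)\bigr\}.
\]
If the path lies below $t$, then $\eps r_\tau\le1$, and \eqref{eq:fbounds} and
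\eqref{eq:Npath} give $|\dot J|\le C\bar t^{\,2}\eps^3N(r^2)$. If it lies
above $t$, the same two estimates and $N\le C$ give
$|\dot J|\le C\eps^3\{N(r^2)+t/r_\tau^2\}$. In this case $\eps<r/2$, so
\eqref{eq:radius} gives $r\le\sqrt2\,(r_\tau+r/2)$ and hence
$r_\tau\ge r/5$. Substituting $|J_1-J_\tau|\le\sup|\dot J|$ into
\eqref{eq:U} completes the proof.
\end{proof}

\section*{Concurrent work}
The preprint of \citet{JLWZ2026} appeared in the same month as that of
\citet{LSSX2026}. For one i.i.d.\ sample with three moments, it shows that
the tail ratio tends to one in the range $x=o(n^{1/6})$. Its theorem gives no
rate, and so does not contain \eqref{eq:LSSX}. The proof applies the scalar
theorem of \citet{JSW2003} to projections and recovers the radial tail by
ridge regularization and Abel inversion. None of these tools is used here.

\end{document}
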